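\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Kat}{\mathscr{K}}
\newcommand{\Part}{\mathscr{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\irr}{^{\mathrm{irr}}}
\newcommand{\idp}{{\,|\,}}
\newcommand{\pair}{{\sqcap}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

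\begin{document}
\title[Intertwiners of subrepresentations]{Intertwiners of quantum group subrepresentations via corners of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gromada and Weber determines the linear category of partitions belonging to the $(N-1)$-dimensional subrepresentation of a quantum group $S_N\subset G\subset B_N^{\#+}$. We give a short proof. A partition with loop parameter $N$ is read as a matrix of partitions with loop parameter $N-1$, and the transformation in the theorem becomes conjugation by tensor powers of a row with two entries. Its effect on intertwiners and its effect on compositions then each follow from one matrix multiplication. Reduced categories, linear independence of partition maps and interpolation in $N$ are not needed.
\end{abstract}

\maketitle
\section*{Introduction}

Woronowicz's compact matrix quantum groups \cite{Wor87} generalize compact groups of matrices by allowing the coordinate functions not to commute. Like groups, they can be recovered from the intertwiners between tensor powers of the fundamental representation \cite{Wor88}.

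Banica and Speicher \cite{BS09} used set partitions to describe such intertwiners. If linear combinations of partitions are admitted, their description covers everything between the symmetric group $S_N$ and Wang's free orthogonal quantum group $O_N^+$ \cite{Wan95a}. The number $N$ enters as the \emph{loop parameter}, the value of a closed component in a composition of partitions.

When the fundamental representation of such a quantum group $G$ is reducible, it has a subrepresentation of dimension $N-1$. For the bistochastic quantum group $B_N^+$, this subrepresentation generates $O_{N-1}^+$ \cite{Rau12}. Gromada and Weber \cite{GW18} settled the general case. They found an explicit map $\V$ that turns the category of $G$ into the category of the quantum group generated by the subrepresentation, and they used it to construct non-easy quantum groups. The map reappears for a general loop parameter in \cite{GW19}, and both articles belong to the thesis \cite{Gro20}.

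The delicate point is that $\V$ changes the loop parameter and is not a functor. So it is not clear that the image of a category is closed under composition. This cannot be read off from the associated operators either, since different linear combinations of partitions may give the same operator. The purpose of this article is to prove the theorem, including this point, by a direct computation with $N$ fixed.

Two ingredients come from earlier work. The first is the restriction functor $\Rep(S_t)\to\Rep(S_{t-1})$ between Deligne's categories, which sends the generating object to $X\oplus\mathbf 1$. Such functors are usually obtained from a universal property, see \cite[\S 8]{Del07}, \cite[\S 2.2.2]{CO14} and \cite{Eti14}. Lemma~\ref{L.corner} is an explicit form of this functor, which we prove from scratch. The second is the element called $w_1$ below. It appears as $\upsilon$ in \cite[Remark~4.16]{GW18}, where it is used to sketch another derivation of the operator formula in Proposition~\ref{P.V}(1). What we add is the factorization in Lemma~\ref{L.w} and the composition rule that follows from it. For $G=S_N$, a related passage from the parameter $N$ to $N-1$, using a non-orthogonal basis, is due to Daugherty and Orellana \cite{DO14}.

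\section{Main results}

\subsection{Warm up example}
Let $d=\up\down$ be the partition made of one lower and one upper singleton. It represents the $N\times N$ matrix full of ones. Separating the last row and column gives four corners, which are represented in dimension $N-1$ by $d$, $\up$, $\down$ and the number $1$. Composing formally with loop parameter $N-1$, we get
$$\begin{pmatrix}d&\up\\ \down&1\end{pmatrix}^2=\begin{pmatrix}(N-1)d+d&(N-1)\up+\up\\ (N-1)\down+\down&(N-1)+1\end{pmatrix}=N\begin{pmatrix}d&\up\\ \down&1\end{pmatrix}.$$
This is the relation $d^2=Nd$ for the loop parameter $N$. We are going to cut every partition into corners in this way.

\subsection{Main theorems}
We write $\Part_N$ for the linear category of all partitions with loop parameter $N$, and assume $N\ge2$ whenever $N-1$ occurs. The matrices $V_\pm,U_\pm$, the quantum groups $G\irr_\pm$ and the maps $\V_\pm\colon\Part_N\to\Part_{N-1}$ are recalled in Subsection~\ref{secc.def}. We put
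$$\pi:=\idp-\tfrac1Nd,\qquad \tau_N:=\idp-\tfrac2Nd\qquad\text{in }\Part_N(1,1),$$
and $\PP p:=\pi^{\otimes l}p\pi^{\otimes k}$, $\T p:=\tau_N^{\otimes l}p\tau_N^{\otimes k}$ for $p\in\Part_N(k,l)$. Our subject is the following theorem.

\begin{mainthm}[{\cite[Theorem A]{GW18}}]
\label{TA}
Suppose that a quantum group $S_N\subset G\subset B_N^{\#+}$ corresponds to a linear category of partitions $\Kat\subset\Part_N$ with $\up\otimes\up\in\Kat$. Then
\begin{enumerate}
\item $\V_\pm\Kat\subset\Part_{N-1}$ is a linear category of partitions,
\item $G\irr_\pm$ is a compact matrix quantum group with $S_{N-1}\subset G\irr_\pm\subset O_{N-1}^+$,
\item $G\irr_\pm$ corresponds to $\V_\pm\Kat$.
\end{enumerate}
\end{mainthm}

It is proven in Section~\ref{sec.main}. The key is the rule
$$(\V_\pm q)(\V_\pm p)=\V_\pm(q\,\pi^{\otimes l}p),$$
valid for all $p\in\Part_N(k,l)$ and $q\in\Part_N(l,m)$. For completeness, Section~\ref{sec.further} contains proofs of the two accompanying theorems.

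\begin{mainthm}[{\cite[Theorem B]{GW18}}]
\label{TB}
Suppose that $S_N\subset G\subset O_N^+$ corresponds to $\Kat\subset\Part_N$. Then $\T$ is a monoidal $*$-isomorphism of $\Kat$ onto a linear category of partitions $\T\Kat$. The quantum group $\tilde G:=T_{\tau_N}GT_{\tau_N}^{-1}$ lies between $S_N$ and $O_N^+$ and corresponds to $\T\Kat$. If $G\subset B_N^{\#+}$, then $\tilde G=G$ and $T_{\tau_{N-1}}G\irr_+T_{\tau_{N-1}}^{-1}=G\irr_-$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem C]{GW18}}]
\label{TC}
Suppose that $G$ corresponds to $\Kat\subset\Part_N$ with $\up\otimes\up\in\Kat$. Let $\rho$ be the partition $\{\{1,3\},\{2\},\{4\}\}$ of four lower points. Then the categories
$$\langle\PP\Kat\rangle_N,\qquad\langle\PP\Kat,\rho\rangle_N,\qquad\langle\PP\Kat,\up\rangle_N$$
correspond to the quantum groups $U_\pm^*G'U_\pm$, where $G'$ is, respectively,
$$G\irr_\pm*\hat\Z_2,\qquad G\irr_\pm\times\hat\Z_2,\qquad G\irr_\pm\times E.$$
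\end{mainthm}

\subsection{Comparison with the original proof}
We compare with the arXiv text of \cite{GW18} only; we know of no simpler proof in the later literature. There, part (3) of Theorem~\ref{TA} rests on a multi-index computation (Theorem~4.13). Part (1) needs a separate theory. One passes to reduced categories (Propositions~5.11 and~5.15) and checks multiplicativity on operators. One then returns to partitions for large $N$ by a linear independence result derived from \cite{Maa18} (Proposition~3.3 and Corollary~3.4), and reaches the remaining $N$ by interpolation in $\sqrt N$ (Proposition~5.16).

Here all these steps are replaced by Lemmas~\ref{L.corner} and~\ref{L.w}, which come down to $N=(N-1)+1$ and one $2\times2$ identity. The routine facts about subrepresentations and Theorem~\ref{TB} are treated essentially as in \cite{GW18}. For Theorem~\ref{TC} we keep the idea of comparing generators and relations, but again do without reduced categories.

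\section{Quantum groups and partitions}

This section fixes the notation. Details can be found in \cite{BS09,GW18}.

\subsection{Compact matrix quantum groups}
A square matrix over a unital C*-algebra is \emph{orthogonal} if it is unitary and has self-adjoint entries. We only need the orthogonal case, so a \emph{compact matrix quantum group} is a pair $G=(C(G),u)$, where $u$ is an orthogonal $N\times N$ matrix whose entries generate the C*-algebra $C(G)$, such that $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ defines a $*$-homomorphism $C(G)\to C(G)\otimes_{\min}C(G)$.

We write $H\subset G$ if some $*$-homomorphism $C(G)\to C(H)$ maps $u$ entrywise to the matrix of $H$. Since $C(O_N^+)$ is the universal algebra of an orthogonal matrix, we always have $G\subset O_N^+$. For a real orthogonal matrix $S$, we put $SGS^{-1}:=(C(G),SuS^{-1})$. Finally, $\Mor(u^{\otimes k},u^{\otimes l})$ is the space of scalar matrices $T$ with $Tu^{\otimes k}=u^{\otimes l}T$.

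\subsection{Linear categories of partitions}
The complex vector space $\Part_N(k,l)$ has as a basis the partitions of a set of $k$ upper and $l$ lower points. The tensor product is juxtaposition. The involution exchanges the two rows and is antilinear. To form $qp$, glue the lower row of $p$ to the upper row of $q$. The connected components of this picture induce a partition $t$ of the outer points. If $a$ components are \emph{closed}, that is, contain no outer point, then $qp:=N^at$.

We identify the empty partition with the number $1$. We use the identity $\idp\in\Part_N(1,1)$, the pair $\pair\in\Part_N(0,2)$, the singleton $\up\in\Part_N(0,1)$, and also $\down:=\up^*$ and $d:=\up\down$.

A \emph{linear category of partitions} is a family $\Kat$ of subspaces $\Kat(k,l)\subset\Part_N(k,l)$ that contains $\idp$ and $\pair$ and is stable under the three operations. The one generated by a set $K$ is denoted $\langle K\rangle_N$. Since $d=(\idp\otimes\pair^*)(\up\otimes\up\otimes\idp)$, a category containing $\up\otimes\up$ also contains $d$ and $\pi$.

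\subsection{Quantum groups associated to linear categories}
A partition $p\in\Part_N(k,l)$ defines a map $T_p\colon(\C^N)^{\otimes k}\to(\C^N)^{\otimes l}$. Its entry at $(\mathbf j,\mathbf i)$ is $1$ if the labelling of the upper row by $\mathbf i$ and the lower row by $\mathbf j$ is constant on each block, and $0$ otherwise. The linear extension of $p\mapsto T_p$ respects the three operations \cite{BS09}. For $p\in\Part_{N-1}$, the map $T_p$ is always formed in dimension $N-1$.

We say that $G$ \emph{corresponds} to $\Kat$ if
$$\Mor(u^{\otimes k},u^{\otimes l})=\{T_p\mid p\in\Kat(k,l)\}\qquad\text{for all }k,l.$$
The quantum groups $B_N^{\#+}$ and $B_N^+$ correspond to $\langle\up\otimes\up\rangle_N$ and $\langle\up\rangle_N$.

\subsection{The definition of $G\irr_\pm$ and $\V_\pm$}
\label{secc.def}
We fix a sign, usually omit it from the notation, and put
$$s:=\pm\frac1{\sqrt N},\qquad c:=\frac{1+s}{N-1}.$$
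The following objects are those of \cite[Definitions 4.5, 4.6 and 4.10]{GW18}.

\begin{defn}
The $(N-1)\times N$ matrix $V$ has entries $V_{ij}=\delta_{ij}-c$ for $j<N$ and $V_{iN}=s$. Appending the row $(s,\dots,s)$ gives the square matrix $U$. For $G=(C(G),u)\subset B_N^{\#+}$, let $G\irr$ consist of the matrix $v:=VuV^*$ and the C*-algebra generated by its entries.
\end{defn}

\begin{defn}
For a block $B$ and $I\subset B$, let $B_I$ be the partition of $B$ in which the points of $I$ are singletons and the other points stay together. The linear map $\V\colon\Part_N(k,l)\to\Part_{N-1}(k,l)$ acts on a partition by substituting
\begin{equation}
\label{eq.def}
\sum_{I\subsetneq B}(-c)^{|I|}B_I+\Big((N-1)(-c)^{|B|}+s^{|B|}\Big)B_B
\end{equation}
for each of its blocks $B$ and expanding.
\end{defn}

\section{The category of the subrepresentation}
\label{sec.main}

In this section we prove Theorem~\ref{TA}.

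\subsection{Corners of a partition}
Split $\C^N$ into $\HH_1:=\C^{N-1}$ and $\HH_0:=\C e_N$. Then $(\C^N)^{\otimes k}$ is the orthogonal sum of the spaces $\HH_x:=\HH_{x_1}\otimes\dots\otimes\HH_{x_k}$ over all words $x\in\{0,1\}^k$. Dropping the factors $e_N$ identifies $\HH_x$ with $(\C^{N-1})^{\otimes|x|}$, where $|x|$ counts the ones in $x$.

\begin{defn}
Given a partition $p\in\Part_N(k,l)$, colour its upper row by $x\in\{0,1\}^k$ and its lower row by $y\in\{0,1\}^l$. The \emph{corner} $p_{yx}\in\Part_{N-1}(|x|,|y|)$ is zero if some block carries both colours. Otherwise it is $p$ with the blocks of colour $0$ erased. We extend $p\mapsto p_{yx}$ linearly.
\end{defn}

Clearly, the corners of a tensor product are the tensor products of the corners.

\begin{lem}
\label{L.corner}
Let $p\in\Part_N(k,l)$ and $q\in\Part_N(l,m)$.
\begin{enumerate}
\item The component $\HH_x\to\HH_y$ of $T_p$ is $T_{p_{yx}}$.
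\item We have $(qp)_{zx}=\sum_yq_{zy}p_{yx}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $p$ and $q$ are partitions.

(1) Label the points of colour $0$ by $N$ and the others by smaller numbers. Such a labelling is constant on the blocks of $p$ exactly when no block carries both colours and the labelling is constant on the blocks of colour~$1$.

(2) Glue $p$ to $q$ and write $qp=N^at$ as above. The term indexed by $y$ vanishes unless $x,y,z$ give each connected component of the picture a single colour. If a block of $t$ carries both colours, both sides are therefore zero. Otherwise, choosing such a word $y$ amounts to colouring the $a$ closed components freely. The picture for $q_{zy}p_{yx}$ arises by erasing the components of colour $0$. So a closed component contributes the factor $N-1$ if it has colour $1$, and the factor $1$ if it has colour $0$. The sum is $((N-1)+1)^a\,t_{zx}=(qp)_{zx}$.
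\end{proof}

\subsection{The map $\V$ as a conjugation}
Put
$$w_1:=\idp-cd\in\Part_{N-1}(1,1),\qquad w_0:=s\up\in\Part_{N-1}(0,1),$$
and $w_x:=w_{x_1}\otimes\dots\otimes w_{x_k}\in\Part_{N-1}(|x|,k)$. By definition, $V$ is the row $(T_{w_1}\;\;T_{w_0})$. Hence $V^{\otimes k}$ restricts to $T_{w_x}$ on $\HH_x$.

\begin{lem}
\label{L.w}
The following holds in $\Part_{N-1}$.
\begin{enumerate}
\item $\V p=\sum_{x,y}w_y\,p_{yx}\,w_x^*$ for all $p\in\Part_N(k,l)$.
\item $w_y^*w_x=(\pi^{\otimes k})_{yx}$ for all $x,y\in\{0,1\}^k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a partition $p$, the sum runs over an independent choice of colour for each block $B$. Colour $0$ replaces $B$ by $s^{|B|}B_B$. Colour $1$ attaches $\idp-cd$ to each point of $B$. Picking $-cd$ at the points of $I\subset B$ cuts these points off and gives $(-c)^{|I|}B_I$, with an extra factor $N-1$ if $I=B$, because a closed component is then left behind. The total is \eqref{eq.def}.

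(2) Both sides are tensor products, so let $k=1$. From $\down\up=N-1$ we get $w_1\up=-s\up$, and hence $w_1^2=w_1+csd=\idp-\frac{1-s^2}{N-1}d=\idp-\frac1Nd$. Thus
$$\begin{pmatrix}w_1^*w_1&w_1^*w_0\\ w_0^*w_1&w_0^*w_0\end{pmatrix}=\begin{pmatrix}\idp&0\\0&1\end{pmatrix}-\frac1N\begin{pmatrix}d&\up\\ \down&1\end{pmatrix},$$
which is the matrix of corners of $\pi$.
\end{proof}

\begin{prop}
\label{P.V}
Let $p\in\Part_N(k,l)$ and $q\in\Part_N(l,m)$. Then
\begin{enumerate}
\item $T_{\V p}=V^{\otimes l}T_pV^{*\otimes k}$,
\item $(\V q)(\V p)=\V(q\,\pi^{\otimes l}p)$,
\item $\V$ respects tensor products and the involution, and fixes $\idp$ and $\pair$,
\item $V^*V=T_\pi$ and $VV^*=1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{L.corner}(1), the right-hand side is $\sum_{x,y}T_{w_y}T_{p_{yx}}T_{w_x}^*$. This is $T_{\V p}$ by Lemma~\ref{L.w}(1).

(2) By Lemma~\ref{L.w} and Lemma~\ref{L.corner}(2),
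$$(\V q)(\V p)=\sum_{x,y,y',z}w_z\,q_{zy'}\,(\pi^{\otimes l})_{y'y}\,p_{yx}\,w_x^*=\sum_{x,z}w_z\,(q\,\pi^{\otimes l}p)_{zx}\,w_x^*=\V(q\,\pi^{\otimes l}p).$$

(3) The rule \eqref{eq.def} has real coefficients and does not depend on where the points of $B$ lie. This gives the first claim. Moreover $\V\idp=w_1^2+s^2d=\idp$, so the rule fixes every block of size two.

(4) The components of $V^*V$ and $T_\pi$ agree by Lemmas~\ref{L.w}(2) and~\ref{L.corner}(1). The second equation is (1) for $p=\idp$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{TA}]
(1) Since $\pi\in\Kat$, this is immediate from parts (2) and (3) of Proposition~\ref{P.V}.

(2) As $\pi\in\Kat$, the matrix $V^*V=T_\pi$ commutes with $u$. Together with $VV^*=1$, this gives
\begin{equation}
\label{eq.int}
vV=Vu,\qquad V^*v=uV^*.
\end{equation}
Hence $vv^*=(vV)(vV)^*=Vuu^*V^*=1$, and likewise $v^*v=1$. The entries of $v$ are self-adjoint because $V$ is real. Furthermore,
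$$\Delta(v_{ij})=\sum_k(Vu)_{ik}\otimes(uV^*)_{kj}=\sum_k(vV)_{ik}\otimes(V^*v)_{kj}=\sum_kv_{ik}\otimes v_{kj}.$$
So $G\irr$ is a compact matrix quantum group contained in $O_{N-1}^+$.

A permutation matrix $\sigma\in S_{N-1}$ commutes with $T_{w_1}$ and fixes the vector $T_{w_0}$. Thus $V(\sigma\oplus1)=\sigma V$, and $V(\sigma\oplus1)V^*=\sigma$. The composite $C(G)\to C(S_N)\to C(S_{N-1})$ therefore maps $v$ to the fundamental representation of $S_{N-1}$, which shows $S_{N-1}\subset G\irr$.

(3) By \eqref{eq.int}, the map $T\mapsto V^{\otimes l}TV^{*\otimes k}$ sends $\Mor(u^{\otimes k},u^{\otimes l})$ to $\Mor(v^{\otimes k},v^{\otimes l})$, and $S\mapsto V^{*\otimes l}SV^{\otimes k}$ goes the other way. The second map is a right inverse of the first, so the first is onto. By Proposition~\ref{P.V}(1), its image is $\{T_{\V p}\mid p\in\Kat(k,l)\}$.
\end{proof}

\begin{ex}
We have $\V\up=w_1\up+s\up=0$, so $\V$ kills all partitions with a singleton. In particular $\V\Kat(1,1)=\C\idp$, and $v$ is irreducible. The category of $B_N^+$ is spanned by the non-crossing partitions with blocks of size one or two. Its image is spanned by the non-crossing pairings, so $(B_N^+)\irr$ is $O_{N-1}^+$, as in \cite{Rau12}.
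\end{ex}

\begin{rem}
Although we did not need it, the isomorphism $\V\colon\PP\Kat\to\V\Kat$ of \cite[Proposition~5.16]{GW18} also follows, with an explicit inverse. Composing with identities in Proposition~\ref{P.V}(2) gives $\V\PP=\V$. The same rule shows that $\V$ is multiplicative on $\PP\Kat$. Finally, if $\mathbf 1$ denotes words of ones, our two lemmas give
$$w_1^{\otimes l}(\V p)w_1^{\otimes k}=\sum_{x,y}(\pi^{\otimes l})_{\mathbf 1y}\,p_{yx}\,(\pi^{\otimes k})_{x\mathbf 1}=(\PP p)_{\mathbf 1\mathbf 1}.$$
As a linear combination of partitions, this is $\PP p$ itself.
\end{rem}

\section{Similar quantum groups and the way back}
\label{sec.further}

\subsection{Similar quantum groups}

\begin{proof}[Proof of Theorem~\ref{TB}]
We have $\tau_N^*=\tau_N$ and $\tau_N^2=\idp$. So $\T$ is its own inverse, respects the three operations and fixes $\idp$. Also $\T\pair=\pair+(-\frac4N+\frac4{N^2}N)\,\up\otimes\up=\pair$. This proves the first claim.

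The matrix $T_{\tau_N}$ is real orthogonal and commutes with permutation matrices, whence $S_N\subset\tilde G\subset O_N^+$. Conjugating $u$ by it turns the intertwiners $T_p$ into $T_{\T p}$, so $\tilde G$ corresponds to $\T\Kat$.

If $G\subset B_N^{\#+}$, then $T_d$ commutes with $u$, so $\tilde G=G$. Finally, in $\Part_{N-1}$ we have $\tau_{N-1}w_0=-s\up$ and $\tau_{N-1}w_1=w_1+\frac{2s}{N-1}d=\idp-\frac{1-s}{N-1}d$. These are $w_0$ and $w_1$ for the opposite sign, so $T_{\tau_{N-1}}V_+=V_-$.
\end{proof}

\subsection{The way back}
As in \cite{GW18}, quantum groups are now taken in their full versions. That is, $C(G)$ is the enveloping C*-algebra of the $*$-algebra generated by the $u_{ij}$. We use Tannaka--Krein duality in the following form.

\begin{thm}[\cite{Wor88}, see also \cite{BS09}]
\label{T.TK}
For every set $K\subset\Part_N$, exactly one quantum group corresponds to $\langle K\rangle_N$. Its algebra is the universal C*-algebra generated by the entries of an orthogonal $N\times N$ matrix $u$ with $T_pu^{\otimes k}=u^{\otimes l}T_p$ for all $k,l$ and all $p\in K\cap\Part_N(k,l)$.
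\end{thm}

For $H=(C(H),v)$, the free product $H*\hat\Z_2$ is obtained by freely adjoining a self-adjoint unitary $r$ to $C(H)$ and taking the matrix $v\oplus r$. Requiring $r$ to be central gives $H\times\hat\Z_2$, and requiring $r=1$ gives $H\times E$, see \cite{Wan95a,Wan95b}.

\begin{proof}[Proof of Theorem~\ref{TC}]
We rewrite the relations that Theorem~\ref{T.TK} imposes on a matrix $u$. The real matrix $U$ is orthogonal since $U^*U=V^*V+s^2T_d=1$. It follows that $UT_\pi U^*=(UV^*)(UV^*)^*=1_{N-1}\oplus0$. So the relation for $\pi\in\PP\Kat$ says that $UuU^*$ has the form $v\oplus r$, where $v=VuV^*$. Orthogonality of $u$ then says that $v$ is orthogonal and $r$ is a self-adjoint unitary. Moreover, \eqref{eq.int} holds.

Proposition~\ref{P.V} gives $T_{\PP p}=V^{*\otimes l}T_{\V p}V^{\otimes k}$, and therefore
$$T_{\PP p}u^{\otimes k}-u^{\otimes l}T_{\PP p}=V^{*\otimes l}\big(T_{\V p}v^{\otimes k}-v^{\otimes l}T_{\V p}\big)V^{\otimes k}.$$
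As $VV^*=1$, the relations of $\PP\Kat$ for $u$ are equivalent to the relations of $\V\Kat$ for $v$. By Theorems~\ref{TA} and~\ref{T.TK}, the latter define $C(G\irr)$. This settles the first case.

Let $\xi:=e_1+\dots+e_N$. From $U^*e_N=s\xi$ we get $u\xi=r\xi$, so the relation for $\up$ is $r=1$. The relation for $\rho$ reads $\sum_ku_{ik}ru_{jk}r=\delta_{ij}$, that is, $uru^*=r1_N$. It says that $r$ commutes with all the $u_{ij}$. This settles the other two cases.
\end{proof}

\end{document}
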